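\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\MAp}{MA^{\mathrm{pow}}_{\omega_1}}

\title[Powers of Corson compacta in ZFC]{A Corson compactum whose countable power has no dense metrizable subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that there is a Corson compactum $X$ such that $c(X^\omega)<w(X)\leq\aleph_2$. The countable power of $X$ has no dense metrizable subspace, which answers the main question of Leiderman, Spadaro and Todorcevic. The bound $\aleph_2$ is optimal. For every positive integer $n$ we also construct, in ZFC, a Corson compactum $X$ such that $X^{n+1}$ has a dense metrizable subspace and $X^n$ has none.
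\end{abstract}

\maketitle

\section{Introduction}

A \emph{Corson compactum} is a space homeomorphic to a compact subset of some $\mathbb{R}^\Gamma$ all of whose points have countable support. A Corson compactum is \emph{adequate} if it is a closed subset of $2^\Gamma$ which, regarded as a family of subsets of $\Gamma$, contains all singletons and is closed under taking subsets.

Todorcevic \cite{T1} showed in ZFC that a Corson compactum need not have a dense metrizable subspace. Leiderman, Spadaro and Todorcevic \cite{LST} took up the same problem for countable powers. Their main theorem says that, for a Corson compactum $X$, the space $X^\omega$ has a dense metrizable subspace exactly when it has $w(X)$ many pairwise disjoint non-empty open sets. They found Corson compacta violating this condition under each of two hypotheses: the failure of $MA_{\omega_1}$ for powerfully ccc posets, and the existence of a large locally countable family of countable subsets of a singular cardinal of countable cofinality. In ZFC they obtained a compactum with $c(X^\omega)<d(X)$ whose points have supports of size at most $\aleph_3$. They asked whether countable supports can be achieved in ZFC (\cite{LST}, Questions 1 and 3; see \cite{T4} for subsequent work on dense metrizability). The weaker problem of finding in ZFC a Corson compactum with $c(X)<w(X)$ is older, and is recorded in \cite{Pe}. We solve both problems.

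\begin{theorem}\label{main}
There is an adequate Corson compactum $X$ such that $c(X^\omega)<w(X)\leq\aleph_2$. In particular, $X^\omega$ has no dense metrizable subspace.
\end{theorem}

The bound on the weight cannot be lowered. Under $MA_{\omega_1}$ every ccc Corson compactum is metrizable, so the theorem of \cite{LST} quoted above gives $X^\omega$ a dense metrizable subspace whenever $w(X)\leq\aleph_1$.

The proof is by cases, so it does not single out one explicit space. In Section 2 we show that a Corson compactum with $c(X^\omega)\leq\kappa<w(X)$ exists exactly when a certain strengthening of Chang's Conjecture fails at $\kappa^+$. By \cite{LST}, the instance of this principle at $\omega_1$ implies $MA_{\omega_1}$ for powerfully ccc posets. In Section 3 we show that this fragment of Martin's Axiom refutes the instance at $\omega_2$.

In Section 4 we turn to finite powers. The following theorem was obtained in \cite{LST} from special kinds of Suslin trees, and Question 4 of that paper asks for a proof in ZFC.

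\begin{theorem}\label{finite}
For every positive integer $n$ there is a Corson compactum $X$ such that $X^{n+1}$ has a dense metrizable subspace and $X^n$ has none.
\end{theorem}

Together, these theorems let us determine all possibilities for the set of $n\leq\omega$ such that $X^n$ has a dense metrizable subspace.

We write $c(X)$, $d(X)$ and $w(X)$ for the cellularity, density and weight of $X$. Results of \cite{LST} are numbered as in its arXiv version. Our set-theoretic terminology is that of \cite{Je}.

\section{Corson compacta and centered sets}

In this section $\kappa$ is an infinite cardinal and $\lambda=\kappa^+$. A poset $\PP$ is \emph{powerfully $\lambda$-cc} if no finite power of $\PP$ has an antichain of size $\lambda$. A subset of $\PP$ is \emph{centered} if each of its finite subsets has a lower bound in $\PP$, and \emph{$\sigma$-centered} if it is a countable union of centered sets. We consider the following principle.

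\begin{quote}
$\RR(\lambda)$: If $\theta>\lambda$ is regular, $\PP,z\in H(\theta)$ and $\PP$ is a powerfully $\lambda$-cc poset, then there is $N\prec H(\theta)$ such that $z\in N$, the set $N\cap\lambda$ is uncountable, and $N\cap\PP$ is $\sigma$-centered.
\end{quote}

To turn a counterexample to $\RR(\lambda)$ into a compact space we need a colouring. The next lemma is known: Todorcevic's function $\rho_2$ has the required property (see \cite{T3}), and the underlying free set argument goes back to Erd\H{o}s and Specker \cite{ES}. We include a short proof.

\begin{lemma}\label{colour}
There is $u:[\lambda]^2\to\omega$ with the following property. For every $n<\omega$, every family $\mathcal{A}$ of $\lambda$ many pairwise disjoint non-empty finite subsets of $\lambda$ has a subfamily $\mathcal{B}$ of size $\lambda$ such that $u(\alpha,\beta)>n$ whenever $\alpha$ and $\beta$ lie in distinct members of $\mathcal{B}$.
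\end{lemma}

\begin{proof}
Let $\tau<\lambda$ be the ordinal power $\kappa^\omega$. By the Milner--Rado theorem \cite{MR}, every $\beta<\lambda$ is the union of sets $M_i(\beta)$, $i<\omega$, of order type less than $\tau$. For $\alpha<\beta$, let $u(\alpha,\beta)$ be the least $i$ such that $\alpha\in M_i(\beta)$.

Given $n$ and $\mathcal{A}$, put $M(b)=\bigcup\{M_i(\beta):\beta\in b,\ i\leq n\}$ for $b\in\mathcal{A}$. Since $\tau$ is indecomposable, both $M(b)$ and its set of accumulation points have order type less than $\tau$. Let $S$ be the set of $\gamma<\lambda$ for which there is $b_\gamma\in\mathcal{A}$ with
$$\sup(M(b_\gamma)\cap\gamma)<\gamma<\min b_\gamma.$$
Then $S$ is stationary. Indeed, given a club of non-zero limit ordinals, take $b\in\mathcal{A}$ above its first $\tau$ elements. One of these elements is not an accumulation point of $M(b)$, and so belongs to $S$.

By Fodor's lemma there are $\varepsilon<\lambda$ and $S'\subset S$ of size $\lambda$ such that $\sup(M(b_\gamma)\cap\gamma)=\varepsilon$ for all $\gamma\in S'$. We may also assume that $b_\gamma\subset\gamma'$ whenever $\gamma<\gamma'$ are in $S'$. For such $\gamma<\gamma'$, the set $b_\gamma$ lies in the interval $(\varepsilon,\gamma')$, which misses $M(b_{\gamma'})$. So $\mathcal{B}=\{b_\gamma:\gamma\in S'\}$ works.
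\end{proof}

The idea of making a single uncountable set code a decomposition into countably many centered sets, which is used in the next proof, comes from the work of Todorcevic and Veli\v{c}kovi\'c \cite{TV} on Martin's Axiom.

\begin{theorem}\label{transfer}
The following are equivalent:
\begin{enumerate}
\item There is a Corson compactum $X$ with $c(X^\omega)\leq\kappa<w(X)$.
\item There is an adequate Corson compactum $X$ with $c(X^\omega)\leq\kappa$ and $w(X)=\kappa^+$.
\item $\RR(\kappa^+)$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Suppose that $X\subset\mathbb{R}^\Gamma$ is as in (1) and that its points have countable support. Since $w(X)\geq\lambda$, there are distinct coordinates $\gamma_\alpha$, $\alpha<\lambda$, none of which vanishes identically on $X$. Choose non-empty open sets $V_\alpha\subset X$ such that $x(\gamma_\alpha)\neq0$ for all $x\in\overline{V_\alpha}$. The poset of non-empty open subsets of $X$ is powerfully $\lambda$-cc. So $\RR(\lambda)$, applied with $z=\langle V_\alpha:\alpha<\lambda\rangle$, would give an uncountable $A\subset\lambda$ such that $\{V_\alpha:\alpha\in A\}$ is centered. By compactness there would be a point in $\bigcap_{\alpha\in A}\overline{V_\alpha}$, and its support would be uncountable. Thus (1) implies (3).

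To prove that (3) implies (2), let $\theta$, $\PP$ and $z$ form a counterexample to $\RR(\lambda)$. Fix Skolem functions for $H(\theta)$, and for $A\subset\lambda$ let $N(A)$ be the Skolem hull of $A\cup\{z,\PP\}$. For finite $s\subset\lambda$, write $N(s)\cap\PP=\{p(s,j):j<\omega\}$. List $\omega\times\omega$ as $\{(k_n,j_n):n\geq1\}$ in such a way that $k_n\leq n$. Let $\mathrm{Fin}(A)$ denote the set of non-empty finite subsets of $A$. For $s\in\mathrm{Fin}(\lambda)$ of size $n$, put $\varphi(s)=p(s',j_n)$, where $s'$ consists of the first $k_n$ elements of $s$.

If $A$ has order type $\omega_1$, then $\varphi[\mathrm{Fin}(A)]=N(A)\cap\PP$. Consequently:
\begin{equation}\label{notsigma}
\varphi[\mathrm{Fin}(A)]\text{ is not $\sigma$-centered, for any uncountable }A\subset\lambda.
\end{equation}

Take $u$ from Lemma \ref{colour}. For $s\in\mathrm{Fin}(\lambda)$, let $u^*(s)$ be the largest value of $u$ on $[s]^2$, with $u^*(s)=0$ when $s$ is a singleton. A \emph{witness} for $A\subset\lambda$ is a function $h:\mathrm{Fin}(A)\to\omega$ such that:
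\begin{itemize}
\item $h(s)\leq u^*(s)$ for every $s\in\mathrm{Fin}(A)$;
\item $\{\varphi(s):h(s)=i\}$ is centered for every $i<\omega$.
\end{itemize}
Define
$$X=\{A\subset\lambda: A\text{ has a witness}\}\subset2^\lambda.$$

The family $X$ contains all singletons and is closed under subsets. The product $\prod_{s\in\mathrm{Fin}(A)}\{0,\dots,u^*(s)\}$ is compact, so $A$ has a witness as soon as all its finite subsets do. Hence $X$ is closed in $2^\lambda$. By \eqref{notsigma} its members are countable, so it is an adequate Corson compactum. The singletons form a discrete subspace, and therefore $w(X)=\lambda$.

Suppose that $c(X^\omega)>\kappa$. Then some finite power $X^m$ has a pairwise disjoint family of non-empty boxes
$$\prod_{l<m}\{A\in X: p^l_\xi\subset A,\ q^l_\xi\cap A=\emptyset\}\qquad(\xi<\lambda),$$
where $p^l_\xi\in X$ and $q^l_\xi$ are disjoint finite sets. Choose a witness $h^l_\xi$ for $p^l_\xi$, and let $t_\xi=\bigcup_{l<m}(p^l_\xi\cup q^l_\xi)$. Passing to a subfamily, we may assume that the sets $t_\xi$ have a common size $k$ and form a $\Delta$-system with root $t$. We may also assume that, for each $l$, none of the following depends on $\xi$: the sets $p^l_\xi\cap t$ and $q^l_\xi\cap t$, the restriction of $h^l_\xi$ to $\mathrm{Fin}(p^l_\xi\cap t)$, and the range $R_l$ of $h^l_\xi$. The sets $t_\xi\setminus t$ are non-empty, because the boxes are distinct.

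Let $n_0$ exceed all elements of $\bigcup_{l<m}R_l$, and let $n=n_0+2^{2k}$. By Lemma \ref{colour} we may assume that $u(\alpha,\beta)>n$ whenever $\alpha\in t_\xi\setminus t$, $\beta\in t_\eta\setminus t$ and $\xi\neq\eta$. For $l<m$ and $i\in R_l$, choose a lower bound $v_\xi(l,i)$ of the finite set $\{\varphi(s):h^l_\xi(s)=i\}$. Since $\PP$ is powerfully $\lambda$-cc, there are $\xi\neq\eta$ such that $v_\xi(l,i)$ and $v_\eta(l,i)$ are compatible for all $l$ and $i$.

Fix $l<m$. If $s\subset p^l_\xi\cup p^l_\eta$ is contained in neither $p^l_\xi$ nor $p^l_\eta$, then it meets both $t_\xi\setminus t$ and $t_\eta\setminus t$, so $u^*(s)>n$. There are at most $2^{2k}$ such sets. Extend the function $h^l_\xi\cup h^l_\eta$ by giving them distinct values in the interval $[n_0,n)$. The result is a witness for $p^l_\xi\cup p^l_\eta$. Moreover, $p^l_\xi\cup p^l_\eta$ is disjoint from $q^l_\xi\cup q^l_\eta$. Hence $\langle p^l_\xi\cup p^l_\eta:l<m\rangle$ belongs to two of our boxes, a contradiction.
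\end{proof}

\section{Corson compacta under Martin's Axiom}

Let $\MAp$ denote $MA_{\omega_1}$ for powerfully ccc posets. It applies to all $\sigma$-centered posets, and so it has two standard consequences: $2^{\aleph_0}=2^{\aleph_1}$, and $\mathfrak{b}>\aleph_1$, that is, any $\aleph_1$ elements of $\omega^\omega$ are eventually dominated by a single one. The goal of this section is the following theorem.

\begin{theorem}\label{MAthm}
$\MAp$ implies that $\RR(\omega_2)$ fails.
\end{theorem}

Fix a sufficiently large regular cardinal $\theta$ and injections $e_\beta:\beta\to\omega_1$, for $\beta<\omega_2$. For $\xi<\omega_1$ put
$$F(\beta,\xi)=\{\alpha<\beta:e_\beta(\alpha)<\xi\}.$$
By a \emph{Chang model} we mean an $N\prec H(\theta)$ containing $\langle e_\beta:\beta<\omega_2\rangle$ such that $\delta_N=N\cap\omega_1$ is countable and $N\cap\omega_2$ is uncountable. The ordinal $\delta_N$ belongs to every club subset of $\omega_1$ which is an element of $N$, and
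\begin{equation}\label{segment}
N\cap\beta=F(\beta,\delta_N)\quad\text{for every }\beta\in N\cap\omega_2.
\end{equation}
In particular, $N\cap\omega_2$ has order type $\omega_1$.

Call a graph $G\subset[\omega_2]^2$ \emph{thick} if every family of $\aleph_2$ pairwise disjoint non-empty finite subsets of $\omega_2$ has distinct members $a$ and $b$ such that $\{\alpha,\beta\}\in G$ for all $\alpha\in a$ and $\beta\in b$. A set $A$ is a \emph{$G$-clique} if $[A]^2\subset G$.

\begin{lemma}\label{chang}
Assume $\RR(\omega_2)$. Let $G_0\supset G_1\supset\cdots$ be thick graphs, not necessarily distinct, and let $z\in H(\theta)$. Then there is a Chang model $N$ containing $z$ such that, for every $n$, the set $N\cap\omega_2$ is a countable union of $G_n$-cliques.
\end{lemma}

\begin{proof}
Let $\PP$ consist of the triples $(\xi,n,s)$, where $\xi<\omega_1$, $n<\omega$ and $s$ is a finite $G_n$-clique. Put $(\xi',n',s')\leq(\xi,n,s)$ if $\xi'=\xi$, $n'=n$ and $s'\supset s$.

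Consider $\aleph_2$ distinct elements $\langle(\xi^l_i,n^l_i,s^l_i):l<m\rangle$ of $\PP^m$. We may assume that the sets $t_i=\bigcup_{l<m}s^l_i$ form a $\Delta$-system with root $t$, that $\xi^l_i$, $n^l_i$ and $s^l_i\cap t$ do not depend on $i$, and that the sets $t_i\setminus t$ are non-empty. Let $n=\max_l n^l_i$. Applying the thickness of $G_n$ to the sets $t_i\setminus t$, we find two compatible elements. So $\PP$ is powerfully $\omega_2$-cc.

Let $N$ be given by $\RR(\omega_2)$, containing $z$ and $\langle e_\beta:\beta<\omega_2\rangle$. The conditions $(\xi,0,\emptyset)$ are pairwise incompatible, so $N\cap\omega_1$ is countable. Splitting $\{(0,n,\{\alpha\}):\alpha\in N\cap\omega_2\}$ into countably many centered sets gives the required $G_n$-cliques.
\end{proof}

We will contradict Lemma \ref{chang} by building a thick graph which has no uncountable cliques inside Chang models. The neighbourhoods in this graph are supplied by the next lemma.

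\begin{lemma}\label{select}
Assume $\MAp$. Let $\mathcal{L}$ be a family of at most $\aleph_1$ countable subsets of a set $I$, and let $\mathfrak{T}$ be a collection of at most $\aleph_1$ families of finite subsets of $I$. Suppose that:
\begin{enumerate}
\item[(a)] Every uncountable family of pairwise disjoint finite subsets of $I$ has a countably infinite subfamily whose union has finite intersection with all but countably many members of $\mathcal{L}$.
\item[(b)] If $\mathcal{T}\in\mathfrak{T}$ and $\mathcal{F}\subset\mathcal{L}$ is finite, then some member of $\mathcal{T}$ is disjoint from $\bigcup\mathcal{F}$.
\end{enumerate}
Then there is $H\subset I$ which has finite intersection with every member of $\mathcal{L}$ and includes a member of every $\mathcal{T}\in\mathfrak{T}$.
\end{lemma}

\begin{proof}
Let $\mathbb{Q}$ consist of the pairs $(s,\mathcal{F})$ with $s\subset I$ and $\mathcal{F}\subset\mathcal{L}$ finite. Put $(s',\mathcal{F}')\leq(s,\mathcal{F})$ if $s'\supset s$, $\mathcal{F}'\supset\mathcal{F}$ and $s'\setminus s$ is disjoint from $\bigcup\mathcal{F}$. For $L\in\mathcal{L}$, the conditions with $L\in\mathcal{F}$ form a dense set. For $\mathcal{T}\in\mathfrak{T}$, the conditions in which $s$ includes a member of $\mathcal{T}$ form a dense set, by (b). If a filter meets all these dense sets, then the union of its first coordinates is the desired $H$. So it is enough to show that $\mathbb{Q}$ is powerfully ccc.

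Let $\langle(s^l_i,\mathcal{F}^l_i):l<m\rangle$, $i<\omega_1$, be elements of $\mathbb{Q}^m$. We may assume that the sets $s_i=\bigcup_l s^l_i$ and $\mathcal{F}_i=\bigcup_l\mathcal{F}^l_i$ form $\Delta$-systems, with roots $s$ and $\mathcal{F}$, and that $s^l_i\cap s$ does not depend on $i$. Conditions with equal first coordinates are compatible, so we may assume that each $s_i\setminus s$ is non-empty. We may also assume that it misses the countable set $\bigcup\mathcal{F}$.

By (a) there is a countably infinite $J\subset\omega_1$ such that $B=\bigcup_{i\in J}(s_i\setminus s)$ has finite intersection with all but countably many members of $\mathcal{L}$. Hence we can choose $j\notin J$ such that every member of $\mathcal{F}_j\setminus\mathcal{F}$ has finite intersection with $B$, and such that $s_j\setminus s$ misses the countable set $\bigcup_{i\in J}\bigcup\mathcal{F}_i$. Then $B\cap\bigcup\mathcal{F}_j$ is finite, so for some $i\in J$ the set $s_i\setminus s$ misses $\bigcup\mathcal{F}_j$. Now $(s^l_i\cup s^l_j,\mathcal{F}^l_i\cup\mathcal{F}^l_j)$ extends both $(s^l_i,\mathcal{F}^l_i)$ and $(s^l_j,\mathcal{F}^l_j)$, for every $l<m$.
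\end{proof}

For the next two lemmas assume $\mathfrak{b}>\aleph_1$. Let $f_\alpha:\omega_1\to\omega_1$, $\alpha<\omega_2$, be \emph{eventually different} functions, meaning that any two of them agree only on a countable set. Such functions exist by the usual diagonalization. For a countable $B\subset\omega_2$, let $\varepsilon(B)$ be the least countable ordinal such that $\alpha\mapsto f_\alpha(\xi)$ is injective on $B$ for every $\xi\geq\varepsilon(B)$.

For each non-zero limit ordinal $\delta<\omega_1$, fix an increasing cofinal map $C_\delta:\omega\to\delta$ and an injection $i_\delta:\delta\to\omega$. Let $D_\alpha$ be the club of non-zero limit ordinals closed under $f_\alpha$. For $\delta\in D_\alpha$, define $x_{\alpha,\delta}\in\omega^\omega$ by
$$x_{\alpha,\delta}(k)=i_\delta\bigl(f_\alpha(C_\delta(k))\bigr).$$
Choose $r_\alpha\in\omega^\omega$ which eventually dominates $x_{\alpha,\delta}$ for every $\delta\in D_\alpha$. Finally, put
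\begin{align*}
W(\delta,n)&=\{\alpha<\omega_2:\delta\in D_\alpha\text{ and }x_{\alpha,\delta}(k)\leq r_\alpha(k)\text{ for all }k\geq n\},\\
L(\beta,\delta,n)&=W(\delta,n)\cap F(\beta,\delta).
\end{align*}

\begin{lemma}\label{null}
Let $B\subset\omega_2$ be countable, and suppose that $\{r_\alpha(k):\alpha\in B\}$ is finite for every $k$. Then $B\cap W(\delta,n)$ is finite whenever $\delta>\varepsilon(B)$ and $n<\omega$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is a limit ordinal. Take $k\geq n$ with $C_\delta(k)\geq\varepsilon(B)$. On $B\cap W(\delta,n)$ the map $\alpha\mapsto x_{\alpha,\delta}(k)$ is injective, and it is bounded because $x_{\alpha,\delta}(k)\leq r_\alpha(k)$.
\end{proof}

Call a sequence $\langle H_\beta:\beta<\omega_2\rangle$ with $H_\beta\subset\beta$ \emph{evasive} if for every $\beta$ there is a club of $\delta<\omega_1$ such that $H_\beta\cap L(\beta,\delta,n)$ is finite for all $n$. The \emph{graph} of the sequence is $\{\{\alpha,\beta\}:\alpha\in H_\beta\}$.

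\begin{lemma}\label{evasive}
If some evasive sequence has a thick graph, then $\RR(\omega_2)$ fails.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{chang}, there is a Chang model $N$ which contains the sequence and all the objects fixed above, and which includes an uncountable clique $A$. Let $\delta=\delta_N$. For $\alpha\in A$ we have $\delta\in D_\alpha$, so $\alpha\in W(\delta,n)$ for some $n$. Shrinking $A$, we may assume that $A\subset W(\delta,n)$ for a single $n$.

Pick $\beta\in A$ such that $A\cap\beta$ is infinite. Since $A$ is a clique, \eqref{segment} gives $A\cap\beta\subset H_\beta\cap L(\beta,\delta,n)$. But $N$ contains a club witnessing evasiveness at $\beta$, and $\delta$ belongs to that club. This is a contradiction.
\end{proof}

The way we obtain thickness depends on the value of $2^{\aleph_1}$. When it is $\aleph_2$ we use a recursion of the kind introduced by Galvin \cite{Ga}.

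\begin{lemma}\label{small}
Assume $\MAp$ and $2^{\aleph_1}=\aleph_2$. Then $\RR(\omega_2)$ fails.
\end{lemma}

\begin{proof}
Take any $f_\alpha$ and $r_\alpha$ as above. We first check that, for every $\beta$, the family $\mathcal{L}_\beta=\{L(\beta,\delta,n):\delta<\omega_1,\ n<\omega\}$ satisfies condition (a) of Lemma \ref{select}, with $I=\beta$. Given uncountably many pairwise disjoint finite subsets of $\beta$, we may assume that they have a common size $m$. Associate with $\{\alpha_1<\dots<\alpha_m\}$ the point $(r_{\alpha_1},\dots,r_{\alpha_m})$ of the separable metrizable space $(\omega^\omega)^m$. There is an infinite sequence of distinct members of the family whose associated points converge. Their union $B$ satisfies the hypothesis of Lemma \ref{null}, so $B\cap L(\beta,\delta,n)$ is finite unless $\delta\leq\varepsilon(B)$. This proves (a).

Since $\aleph_2^{\aleph_1}=\aleph_2$, we can list as $\{\mathcal{A}_\xi:\xi<\omega_2\}$ all families consisting of $\aleph_1$ pairwise disjoint non-empty finite subsets of $\omega_2$. Choose $\nu_\xi<\omega_2$ with $\xi<\nu_\xi$ and $\bigcup\mathcal{A}_\xi\subset\nu_\xi$. We define $H_\beta\subset\beta$ by recursion, so that
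$$\mathcal{A}_\xi(b)=\{a\in\mathcal{A}_\xi:a\subset H_\beta\text{ for all }\beta\in b\}$$
is uncountable for every $\xi$ and every finite $b\subset\omega_2\setminus\nu_\xi$.

Suppose that this holds whenever $b\subset\beta$. There are at most $\aleph_1$ pairs $(\xi,b)$ such that $\nu_\xi\leq\beta$ and $b$ is a finite subset of $\beta\setminus\nu_\xi$. For each of them, split $\mathcal{A}_\xi(b)$ into $\aleph_1$ uncountable pieces, and let $\mathfrak{T}$ be the collection of all these pieces. Condition (b) of Lemma \ref{select} holds because the members of $\mathcal{L}_\beta$ are countable. Let $H_\beta$ be given by that lemma. Then $\mathcal{A}_\xi(b\cup\{\beta\})$ meets every piece of $\mathcal{A}_\xi(b)$, so it is uncountable and the recursion continues.

The resulting sequence is evasive. Any family of $\aleph_2$ pairwise disjoint non-empty finite subsets of $\omega_2$ includes some $\mathcal{A}_\xi$ and has a member $b$ disjoint from $\nu_\xi$. Since $\mathcal{A}_\xi(b)\neq\emptyset$, the graph of the sequence is thick, and Lemma \ref{evasive} applies.
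\end{proof}

When the continuum is larger there are too many families to list. In that case $\RR(\omega_2)$ itself provides a better choice of the functions $f_\alpha$. Call an eventually different sequence $\langle f_\alpha:\alpha<\omega_2\rangle$ \emph{narrow} if $\{f_\alpha\upharpoonright\delta:\alpha<\omega_2\}$ has size at most $\aleph_1$ for every $\delta<\omega_1$. This is essentially a family of branches of a weak Kurepa tree.

We use Shelah's ZFC theorem $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$ (\cite{Sh}, Theorem 1.1). In our terminology, it says that $[\omega_2]^2$ can be partitioned into $\aleph_2$ thick graphs.

\begin{lemma}\label{narrow}
Assume $\RR(\omega_2)$ and $2^{\aleph_0}>\aleph_2$. Then there is a narrow sequence.
\end{lemma}

\begin{proof}
By Shelah's theorem there are pairwise disjoint thick graphs $K_\sigma$, $\sigma\in2^{<\omega}$. For $y\in2^\omega$, let
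$$G^y_n=\bigcup\{K_\sigma:y\upharpoonright n\subset\sigma\}.$$
Lemma \ref{chang} gives a Chang model $N_y$ such that, for every $n$, the set $A_y=N_y\cap\omega_2$ is a countable union of $G^y_n$-cliques. If $y\upharpoonright n\neq y'\upharpoonright n$, then $G^y_n$ and $G^{y'}_n$ are disjoint, so a $G^y_n$-clique and a $G^{y'}_n$-clique share at most one point. Hence $A_y\cap A_{y'}$ is countable, and in particular $A_y\neq A_{y'}$.

Each $A_y$ is bounded in $\omega_2$, and there are more than $\aleph_2$ of them. So there are $\gamma<\omega_2$ and distinct $y_\alpha$, $\alpha<\omega_2$, such that $A_{y_\alpha}\subset\gamma$ for all $\alpha$. By \eqref{segment}, every proper initial segment of $A_{y_\alpha}$ belongs to
$$\mathcal{S}=\{F(\beta,\delta):\beta<\gamma,\ \delta<\omega_1\}.$$
Fix an injection $\iota:\mathcal{S}\to\omega_1$, and let $f_\alpha(\xi)$ be the value of $\iota$ at the initial segment of $A_{y_\alpha}$ of order type $\xi$. These functions are eventually different because the sets $A_{y_\alpha}$ are distinct. The sequence is narrow because $f_\alpha(\delta)$ determines $f_\alpha\upharpoonright\delta$.
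\end{proof}

\begin{lemma}\label{large}
Assume $\MAp$, and suppose that there is a narrow sequence. Then $\RR(\omega_2)$ fails.
\end{lemma}

\begin{proof}
Suppose that $\RR(\omega_2)$ holds, and let $\langle f_\alpha:\alpha<\omega_2\rangle$ be narrow. Since $x_{\alpha,\delta}$ depends only on $f_\alpha\upharpoonright\delta$, there are at most $\aleph_1$ functions $x_{\alpha,\delta}$ altogether. So we can take all the $r_\alpha$ to be equal, and then Lemma \ref{null} applies to every countable $B\subset\omega_2$.

Fix $\beta<\omega_2$. Let $E_\beta$ be the club of those $\xi\in D_\beta$ such that $F(\gamma,\xi)\subset F(\beta,\xi)$ for all $\gamma\in F(\beta,\xi)$. If $\xi<\xi'$ are consecutive elements of $E_\beta$, put
$$Q(\beta,\xi)=F(\beta,\xi')\setminus F(\beta,\xi).$$
We will construct an evasive sequence such that
\begin{equation}\label{cofinite}
Q(\beta,\xi)\setminus H_\beta\text{ is finite for every }\xi\in E_\beta.
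\end{equation}

Write $Q(\beta,\xi)$ as an increasing union of finite sets $Q_{\xi,m}$, $m<\omega$. Let $E'_\beta$ be the club of limit points $\delta$ of $E_\beta$ such that $\varepsilon(F(\beta,\eta))<\delta$ for all $\eta<\delta$. For $\delta\in E'_\beta$ and $n<\omega$, define
$$L^*(\delta,n)=\{(\xi,m)\in E_\beta\times\omega:L(\beta,\delta,n)\cap Q(\beta,\xi)\not\subset Q_{\xi,m}\}.$$
The set $L(\beta,\delta,n)$ is contained in $F(\beta,\delta)$, and by Lemma \ref{null} it has finite intersection with $F(\beta,\eta)$ for each $\eta<\delta$. It follows that $L^*(\delta,n)$ is contained in $\delta\times\omega$ and has finite intersection with $\eta\times\omega$ for each $\eta<\delta$.

Apply Lemma \ref{select} to $I=E_\beta\times\omega$, the sets $L^*(\delta,n)$, and the families $\{\{(\xi,m)\}:m<\omega\}$ for $\xi\in E_\beta$. Condition (a) holds because every countable subset of $I$ lies in $\eta\times\omega$ for some $\eta<\omega_1$. Condition (b) holds because each $L^*(\delta,n)$ has finite intersection with each $\{\xi\}\times\omega$. We obtain integers $m_\xi$ such that each $L^*(\delta,n)$ contains only finitely many of the pairs $(\xi,m_\xi)$. Let
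$$H_\beta=\bigcup_{\xi\in E_\beta}\bigl(Q(\beta,\xi)\setminus Q_{\xi,m_\xi}\bigr).$$
If $\delta\in E'_\beta$, then $L(\beta,\delta,n)$ meets only finitely many terms of this union, each in a finite set. So the sequence $\langle H_\beta:\beta<\omega_2\rangle$ is evasive, and it satisfies \eqref{cofinite}.

By Lemma \ref{evasive}, we reach a contradiction once we show that its graph is thick. Let $\mathcal{A}$ be a family of $\aleph_2$ pairwise disjoint non-empty finite subsets of $\omega_2$. Lemma \ref{chang}, applied to the complete graph, gives a Chang model $N$ containing $\mathcal{A}$ and $\langle f_\alpha:\alpha<\omega_2\rangle$. Let $\delta=\delta_N$. Choose $\gamma\in N\cap\omega_2$ such that uncountably many members of $\mathcal{A}$ are subsets of $\gamma$. As $N\cap\gamma$ is countable, there is a countably infinite $\mathcal{B}\subset\mathcal{A}$ whose union $B$ is contained in $\gamma\setminus N$. Fix $\eta<\omega_1$ with $B\subset F(\gamma,\eta)$.

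By elementarity, $\varepsilon(\{\alpha,\beta\})<\delta$ for all $\alpha,\beta\in N\cap\omega_2$. Thus the ordinals $f_\beta(\delta)$, $\beta\in N\cap\omega_2$, are distinct, and only countably many of them are below $\eta$. The family $\mathcal{A}\cap N$ is uncountable and its members are subsets of $N$. So there is $b\in\mathcal{A}\cap N$ such that $\beta>\gamma$ and $f_\beta(\delta)\geq\eta$ for every $\beta\in b$.

Let $\beta\in b$. Then $E_\beta\in N$, so $\delta\in E_\beta$. The next element $\delta'$ of $E_\beta$ is closed under $f_\beta$, and hence $\delta'>\eta$. Since $\gamma\in N\cap\beta=F(\beta,\delta)$, we get
$$B\subset F(\gamma,\delta')\subset F(\beta,\delta').$$
Also, $B$ misses $F(\beta,\delta)$ because it misses $N$. Therefore $B\subset Q(\beta,\delta)$, and $B\setminus H_\beta$ is finite by \eqref{cofinite}. It follows that all but finitely many $a\in\mathcal{B}$ are contained in $\bigcap_{\beta\in b}H_\beta$. This proves thickness.
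\end{proof}

\begin{proof}[Proof of Theorem \ref{MAthm}]
If $2^{\aleph_1}=\aleph_2$, apply Lemma \ref{small}. Otherwise $2^{\aleph_0}=2^{\aleph_1}>\aleph_2$, and $\RR(\omega_2)$ is refuted by Lemmas \ref{narrow} and \ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\MAp$ holds, then Theorems \ref{MAthm} and \ref{transfer} give an adequate Corson compactum $X$ with $c(X^\omega)\leq\aleph_1$ and $w(X)=\aleph_2$.

If $\MAp$ fails, then by Theorem 3 of \cite{LST} there is a Corson compactum whose countable power is ccc and has no dense metrizable subspace. Its weight is uncountable. So Theorem \ref{transfer} above gives an adequate Corson compactum $X$ with $c(X^\omega)=\aleph_0$ and $w(X)=\aleph_1$.

In both cases $X^\omega$ has no family of $w(X)$ pairwise disjoint non-empty open sets. By Theorem 1 of \cite{LST}, quoted in the introduction, it has no dense metrizable subspace.
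\end{proof}

\section{Finite powers of Corson compacta}

In this section we use the fact that, for Corson compacta, having a dense metrizable subspace is equivalent to having a $\sigma$-disjoint $\pi$-base (\cite{LST}, Lemma 1). Like Todorcevic's example in \cite{T1}, our space is the space of paths of a tree built from a stationary, co-stationary set. The limit nodes of the tree are chosen by a diagonalization in the style of Shelah's black boxes. The use of generic filters to find dense metrizable subspaces is also due to Todorcevic (see \cite{T2}, \cite{T4}).

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\kappa=\beth_\omega$, so that $2^{\aleph_0}<\kappa$ and $\kappa^{\aleph_0}=2^\kappa$. Let $S\subset\omega_1$ be stationary and co-stationary. For countable $Y\subset\kappa$, put $o(Y)=\sup(Y\cap\omega_1)$. By a \emph{chain} we mean a continuous increasing sequence $\langle Y_\xi:\xi\leq\alpha\rangle$ of countable subsets of $\kappa$, where $\alpha<\omega_1$, such that the ordinals $o(Y_\xi)$ are strictly increasing. Its \emph{top} is $Y_\alpha$. The set $\mathcal{C}$ of all chains has size $2^\kappa$. Chains are ordered by end-extension, and tuples of chains are ordered coordinatewise.

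A \emph{challenge} is a sequence $\langle Z_k:k<\omega\rangle$ of non-empty subsets of $\mathcal{C}^n$, each of size at most $\kappa$, with the following property: for every $z\in Z_k$ and $\nu<\kappa$, there is $z'\in Z_{k+1}$ which properly extends $z$ in every coordinate and all of whose tops contain $\nu$. There are at most $2^\kappa$ challenges. An \emph{answer with support $Y$} is a sequence $z_k\in Z_k$, strictly increasing in every coordinate, such that in every coordinate the union of the tops is $Y$.

Suppose that a challenge belongs to a countable $M\prec H(\theta)$, where $\theta$ is large and $\kappa\in M$. Then it has an answer with support $M\cap\kappa$: choose the $z_k$ inside $M$, putting the $k$th element of an enumeration of $M\cap\kappa$ into the tops of $z_{k+1}$. The sets $M\cap\kappa$, for such $M$ with $M\cap\omega_1\in S$, are cofinal among the countable subsets of $\kappa$. Each of them has only $2^{\aleph_0}$ subsets, so there are $2^\kappa$ of them. Hence we can recursively choose one answer to each challenge, in such a way that the supports $Y$ are pairwise distinct and satisfy $o(Y)\in S$.

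If $Y$ is the support of a chosen answer, take the union of that answer in each coordinate and put $Y$ on top. Let $\Phi(Y)$ be the set of the resulting chains. For all other $Y$, let $\Phi(Y)=\emptyset$. Thus $|\Phi(Y)|\leq n$ for every $Y$. Define
$$T=\{\langle Y_\xi:\xi\leq\alpha\rangle\in\mathcal{C}:\langle Y_\xi:\xi\leq\eta\rangle\in\Phi(Y_\eta)\text{ for all limit }0<\eta\leq\alpha\}.$$
The tree $T$ has no uncountable branch, because along such a branch the ordinals $o(Y_\eta)$, for limit $\eta$, would form a club contained in $S$. There are infinitely many minimal nodes. Moreover, for each $\nu<\kappa$, every node has infinitely many immediate successors whose top contains $\nu$.

Let $X\subset2^T$ be the set of all downward closed, linearly ordered subsets of $T$. It is closed and consists of countable sets, so it is a Corson compactum. For $t\in T$, let $V_t=\{x\in X:t\in x\}$. These sets form a $\pi$-base. Indeed, suppose that a non-empty basic open set requires a finite set $a$ to be included and a finite set $b$ to be omitted. Choose an immediate successor $t$ of $\max a$, or a minimal node $t$ if $a=\emptyset$, which has no extension in $b$. Then $V_t$ is contained in the given open set. Consequently, the boxes $V_z=\prod_{i<m}V_{z(i)}$, for $z\in T^m$, form a $\pi$-base for $X^m$.

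\smallskip
\noindent{\bf $X^n$ has no $\sigma$-disjoint $\pi$-base.} Suppose that $\bigcup_{k<\omega}\mathcal{U}_k$ is a $\pi$-base, where each $\mathcal{U}_k$ is a maximal disjoint family of non-empty open sets. Let $O_k$ be the set of $z\in T^n$ such that $V_z$ is contained in a member of $\mathcal{U}_k$. Every element of $T^n$ has an extension in $O_k$, so we can recursively build a challenge with $Z_k\subset O_k$. Its chosen answer has an upper bound $z\in T^n$, by the definition of $\Phi$, and $z$ belongs to every $O_k$.

Let $z'\in T^n$ properly extend $z$. There are $k$ and $U\in\mathcal{U}_k$ such that $U\subset V_{z'}\subsetneq V_z$. Since $z\in O_k$, the set $U$ is a proper subset of another member of $\mathcal{U}_k$, which is impossible.

\smallskip
\noindent{\bf $X^{n+1}$ has a $\sigma$-disjoint $\pi$-base.} Force with $T^{n+1}$. A generic filter yields continuous increasing sequences $\langle Y^i_\xi:\xi<\alpha_i\rangle$ of countable sets, for $i\leq n$, where $\alpha_i\leq\omega_1^V$. By density, each of them has union $\kappa$, and any two of them differ at some coordinate.

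Suppose that $\omega_1^V$ remains uncountable. Then every $\alpha_i$ equals $\omega_1$, and the $n+1$ sequences agree on a club. So there is a limit $\eta$ such that the sets $Y^i_\eta$ all equal the same $Y$, while the chains $\langle Y^i_\xi:\xi\leq\eta\rangle$ are distinct. This contradicts $|\Phi(Y)|\leq n$.

Hence every $\alpha_i$ is countable in the extension, and so is the generic filter. Let $\dot g_k$, $k<\omega$, be names which are forced to enumerate it. For each $k$, choose a maximal antichain $A_k\subset T^{n+1}$ of conditions which decide $\dot g_k$ and extend the decided value. Given $y\in T^{n+1}$, some condition forces $\dot g_k=y$ for some $k$. A member of $A_k$ compatible with this condition must extend $y$. Therefore $\{V_z:z\in\bigcup_k A_k\}$ is a $\pi$-base for $X^{n+1}$. It is $\sigma$-disjoint because incompatible conditions give disjoint boxes.
\end{proof}

The next corollary also gives a negative answer to Question 5 of \cite{LST}, which asks whether the even powers of a Corson compactum can have dense metrizable subspaces while the odd powers do not.

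\begin{corollary}
Let $J\subset\{1,2,\dots,\omega\}$. The following are equivalent:
\begin{enumerate}
\item There is a Corson compactum $X$ such that, for $1\leq n\leq\omega$, the space $X^n$ has a dense metrizable subspace exactly when $n\in J$.
\item $J$ is a possibly empty final segment of $\{1,2,\dots,\omega\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $n\in J$ be finite. Then $\omega\in J$, because $X^\omega$ is homeomorphic to $(X^n)^\omega$. Let $\bigcup_k\mathcal{U}_k$ be a $\pi$-base for $X^n$, with each $\mathcal{U}_k$ disjoint. For fixed $k$ and $l$, the sets
$$(U\times X)\cap(X\times U')\qquad(U\in\mathcal{U}_k,\ U'\in\mathcal{U}_l)$$
are pairwise disjoint open subsets of $X^{n+1}$. Given a non-empty open box $W_0\times\dots\times W_n$, choose a member $U$ of the $\pi$-base inside $W_0\times\dots\times W_{n-1}$. Next choose a non-empty open box $W'_0\times\dots\times W'_{n-1}\subset U$, and then a member $U'$ of the $\pi$-base inside $W'_1\times\dots\times W'_{n-1}\times W_n$. The set $(U\times X)\cap(X\times U')$ is non-empty and lies in the given box. So $X^{n+1}$ has a $\sigma$-disjoint $\pi$-base, and $n+1\in J$. This proves (2).

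Conversely, by what we have just shown, Theorem \ref{main} realizes $J=\emptyset$ and Theorem \ref{finite} realizes $J=\{n+1,\dots,\omega\}$ for $n\geq1$. A metrizable compactum realizes the whole set. Finally, Todorcevic's compactum from \cite{T1} realizes $J=\{\omega\}$, by Theorem 8 of \cite{LST}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{transfer} also produces examples of larger weight.

\begin{corollary}\label{CC}
Let $\kappa$ be an uncountable cardinal for which Chang's Conjecture $(\kappa^+,\kappa)\twoheadrightarrow(\aleph_1,\aleph_0)$ fails. Then there is a Corson compactum $X$ with $c(X^\omega)\leq\kappa$ and $w(X)=\kappa^+$.
\end{corollary}

\begin{proof}
The set $\kappa$, ordered by equality, is powerfully $\kappa^+$-cc. So $\RR(\kappa^+)$ would give elementary submodels $N$, containing any prescribed structure, with $N\cap\kappa$ countable and $N\cap\kappa^+$ uncountable. These witness Chang's Conjecture. Hence $\RR(\kappa^+)$ fails, and Theorem \ref{transfer} applies.
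\end{proof}

Theorem 6 of \cite{LST} assumes, for a singular $\kappa$ of countable cofinality, that there is a family of more than $\kappa$ countable subsets of $\kappa$ in which every uncountable subfamily has uncountable union. No model $N$ as above can contain such a family. So that assumption implies the hypothesis of Corollary \ref{CC}, which places no restriction on the cofinality of $\kappa$.

Our argument shows that one of $\RR(\omega_1)$ and $\RR(\omega_2)$ fails, and it leaves the following questions open.

\begin{question}
Does ZFC prove that there is a Corson compactum $X$ with $c(X^\omega)\leq\aleph_1$ and $w(X)=\aleph_2$?
\end{question}

\begin{question}
Does ZFC prove that there are Corson compacta $X$ of arbitrarily large weight with $c(X^\omega)<w(X)$?
\end{question}

\end{document}
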